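\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{questionintro}[theoremintro]{Question}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,widest=iii}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Nnorm}[1]{{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
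\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Tt}{\mathcal{T}}

\begin{document}
\title{Quasi-greedy constants that no renorming can improve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quasi-greedy constant of a conditional basis is never equal to $1$, and it was not known whether it can always be brought close to $1$ by renorming the space. We show that it cannot. For every $c\in(1,2]$ we build an almost greedy Schauder basis whose quasi-greedy constant is $c$, and is at least $c$ for every equivalent norm. The suppression quasi-greedy constant of these bases can be as close to $1$ as we wish. In the opposite direction, we prove that the quasi-greedy constant can be brought arbitrarily close to $1$ whenever the space has nontrivial type or the basis is bidemocratic.
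\end{abstract}
\maketitle

\section{Introduction and background}\noindent
Since its beginnings in \cite{AW2006}, the isometric theory of greedy bases has asked how much the performance of the thresholding greedy algorithm can be improved by passing to an equivalent norm. This note deals with the most basic of the constants involved, the one that bounds the greedy approximants themselves.

Let $\XX$ be a Banach space over the real or complex field $\FF$. By a \emph{basis} we mean a bounded sequence $\XB=(e_n)_{n=1}^\infty$ with dense linear span that admits a bounded sequence $(e_n^*)_{n=1}^\infty$ of biorthogonal functionals. We write $f(n)=e_n^*(f)$ and $S_Af=\sum_{n\in A}f(n)e_n$. A finite set $A$ is a \emph{greedy set} of $f$ if $\abs{f(n)}\ge\abs{f(k)}$ for all $n\in A$ and $k\notin A$. Following \cite{KT1999}, the basis is \emph{$\gamma$-quasi-greedy} if
\begin{equation}\label{eq:QG}
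\norm{S_Af}\le\gamma\norm{f}
\end{equation}
for every $f\in\XX$ and every greedy set $A$ of $f$. The least such $\gamma$ is its \emph{quasi-greedy constant}. If instead $\norm{f-S_Af}\le\gamma\norm{f}$, the basis is \emph{$\gamma$-suppression quasi-greedy}. Either condition holds for some $\gamma$ exactly when the greedy algorithm converges for every vector \cite{Woj2000}.

A Schauder basis becomes monotone if we replace the norm of a vector with the supremum of the norms of its partial sums. The same device works for greedy sums, at the price of losing the triangle inequality.

\begin{theoremintro}[\cite{AABW2021}]
Every quasi-greedy basis satisfies \eqref{eq:QG} with $\gamma=1$ for some equivalent quasi-norm.
\end{theoremintro}

Albiac and Ansorena showed that this loss is unavoidable for conditional bases.

\begin{theoremintro}[{\cite[Theorem 2.1]{AA2016}}]\label{thm:AA}
A basis of a Banach space is $1$-quasi-greedy if and only if it is $1$-suppression unconditional.
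\end{theoremintro}

The next best thing would be a constant close to $1$. For other greedy-type constants the known results are encouraging.

\begin{theoremintro}[{\cite[Theorem A]{DKOSZ2014}}]
For every $\varepsilon>0$, an unconditional bidemocratic basis is $(1+\varepsilon)$-greedy for some equivalent norm.
\end{theoremintro}

Conditional bases entered the isometric theory with the work of Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB2024}. They built conditional bases with Property~(A), which amounts to being $1$-almost greedy \cite{AA2017}. Their norm adds a conditional term to a symmetric one. The conditional term is so light that the symmetric term pays for any change it suffers when the largest coefficients are moved. The same authors later turned this construction into a renorming scheme (see also \cite{MA2026} for unconditional bases).

\begin{theoremintro}[{\cite[Section 3]{AABB2026}}]\label{thm:AABB}
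A quasi-greedy bidemocratic basis whose fundamental function has the lower regularity property has Property~(A) for some equivalent norm.
\end{theoremintro}

Property~(A) makes a basis $1$-suppression quasi-greedy. For the quasi-greedy constant, this gives the bound $2$ by the triangle inequality, and leaves the following question unanswered.

\begin{questionintro}\label{q:main}
Given a quasi-greedy basis of a Banach space and $\varepsilon>0$, is there an equivalent norm for which the basis is $(1+\varepsilon)$-quasi-greedy?
\end{questionintro}

The survey \cite[Question 4.3]{AAT2024} poses the renorming problem for the suppression constant. Its authors remark that Theorem~\ref{thm:AA} disposes of the isometric part of the analogous problem for the quasi-greedy constant. Question~\ref{q:main} is the part that remains. If $\kappa(\XB)$ denotes the infimum of the quasi-greedy constants of $\XB$ over all equivalent norms, it asks whether $\kappa(\XB)$ is always $1$.

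We answer Question~\ref{q:main} in the negative. In fact, $\kappa$ takes every value in $(1,2]$ on almost greedy Schauder bases (Theorem~\ref{thm:main}), and also on Schauder bases of reflexive spaces. As far as we know, no basis with $\kappa(\XB)>1$ was available before. Values above $2$ are not considered here. They cannot occur when the suppression constant can be brought close to $1$, and in this respect our examples are extremal. On the positive side, we show that $\kappa(\XB)=1$ if $\XX$ has nontrivial type or $\XB$ is bidemocratic (Theorem~\ref{thm:positive}). In particular, the bound $2$ that follows from Theorem~\ref{thm:AABB} improves to $1+\varepsilon$.

The obstruction comes from the fact that averaging vectors can change the order of their coefficients. A norm with quasi-greedy constant $\gamma$ grows by a factor of at most $\gamma^j$ along $j$ rounds of averaging and thresholding. We arrange for $j$ rounds to reproduce the tensor product of $j$ copies of the operator $\zeta\mapsto\zeta-\EE\zeta$ on $L_p$, while a single greedy projection can only subtract one conditional expectation.

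Theorem~\ref{thm:positive} relies on the idea from \cite{AABB2024} of letting a lattice norm pay for the errors made in a light conditional term. In the counterexamples a lattice term plays a similar role, with an infimal convolution in place of a sum and with boxes of a high-dimensional grid in place of intervals. Section~\ref{sect:blocks} prepares the building blocks, and Section~\ref{sect:main} assembles them. Section~\ref{sect:geom} contains the positive results, and Section~\ref{sect:open} lists two questions.

We follow \cite{AABW2021} for undefined terminology. The symbols $\norm{\cdot}_1$, $\norm{\cdot}_2$ and $\norm{\cdot}_\infty$ refer to the counting measure, and $\norm{\cdot}_{L_p}$ to a probability measure. When checking \eqref{eq:QG} we may remove from $A$ the indices at which $f$ vanishes, and then assume that $A\neq\emptyset$.

\section{The building blocks}\label{sect:blocks}\noindent
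We need two ingredients. The first is a family of projections that behave like conditional expectations. The second is a family of sets that lets us flatten vectors, by averaging, at prescribed speeds.

For $1\le p\le2$, let $\chi_p$ be the least constant such that
\[
\norm{\zeta-\EE\zeta}_{L_p}\le\chi_p\norm{\zeta}_{L_p}
\]
for every $\FF$-valued random variable $\zeta$ on a finite probability space. Applying this inequality on each atom of a $\sigma$-algebra $\Sigma$ gives
\begin{equation}\label{eq:cond}
\norm{\zeta-\EE(\zeta\mid\Sigma)}_{L_p}\le\chi_p\norm{\zeta}_{L_p}.
\end{equation}
These constants were computed by Franchetti \cite{Fra1990}, but we only need the following.

\begin{lemma}\label{lem:chi}
The map $p\mapsto\chi_p$ takes every value in $[1,2]$.
\end{lemma}

\begin{proof}
We have $\chi_2=1$, and indicator functions of small sets show that $\chi_1=2$. On a fixed finite probability space, the logarithm of the norm of $\zeta\mapsto\zeta-\EE\zeta$ on $L_p$ is a continuous function of $1/p$. It is convex by the Riesz--Thorin theorem, which also holds for real scalars when the exponents of domain and range agree. Hence $\log\chi_p$ is a bounded, convex and lower semicontinuous function of $1/p\in[1/2,1]$, and so it is continuous.
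\end{proof}

Fix $j\in\NN$, an exponent $p$ with $\chi_p>1$, and a random variable $\zeta$ on a finite probability space such that
\begin{equation}\label{eq:seed}
\norm{\zeta}_{L_p}=1,\qquad b:=\norm{\zeta-\EE\zeta}_{L_p}>1.
\end{equation}
Put $a=\EE\zeta$, so that $0<\abs{a}\le1$. Let $\xi_1,\dots,\xi_j$ be independent copies of $\zeta-a$.

Given $N\in\NN$, consider the grid $D=\{1,\dots,2N\}^j$. A \emph{box} is a set
\[
O=\{x\in D\colon x_d\le m_d\text{ for }d=1,\dots,j\},\qquad m_d\in\{0,\dots,2N\}.
\]
A \emph{cube} is a set $Q=\prod_{d=1}^j\{s_d,t_d\}\subset D$ with $s_d\le N<t_d$. For $u\in\FF^D$ we define
\[
U_Q(u)=\sum_{x\in Q}u(x)\prod_{d\colon x_d>N}\xi_d,
\]
and then, letting $Q$ run over the $N^{2j}$ cubes,
\[
\norm{u}_*=\max_Q\norm{U_Q(u)}_{L_p},\qquad
\norm{u}_\circ=\frac{1}{N^{2j}}\sum_Q\norm{U_Q(u)}_{L_p}.
\]
Finally, for $0\le d\le j$ we define $\psi_d\in\FF^D$ by
\[
\psi_d(x)=\begin{cases}a^{\abs{\{k\colon x_k\le N\}}}&\text{if }x_k>N\text{ for all }k\le d,\\0&\text{otherwise.}\end{cases}
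\]

\begin{lemma}\label{lem:grid}
There is a constant $H\ge1$, independent of $N$, such that the following hold for every $u\in\FF^D$ and every box $O$.
\begin{enumerate}
\item\label{it:box} $\norm{\Ind_Ou}_*\le\norm{u}_*$ and $\norm{u-\Ind_Ou}_*\le\chi_p\norm{u}_*$.
\item\label{it:H} $\norm{u}_\infty\le H\norm{u}_*$ and $\norm{u}_\circ\le\min\{\norm{u}_*,HN^{-j}\norm{u}_1\}$.
\item\label{it:psi} $\norm{\psi_0}_*=1$ and $\norm{\psi_j}_\circ=b^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a cube $Q$. If $m_d<s_d$ for some $d$, then $U_Q(\Ind_Ou)=0$. Otherwise, a point $x\in Q$ lies in $O$ if and only if $x_d=s_d$ whenever $m_d<t_d$. Since the variables $\xi_d$ are independent and have mean zero, $U_Q(\Ind_Ou)$ is then the conditional expectation of $U_Q(u)$ given $\{\xi_d\colon m_d\ge t_d\}$. So \ref{it:box} follows from \eqref{eq:cond}.

The $2^j$ products $\prod_{d\in S}\xi_d$, $S\subset\{1,\dots,j\}$, are nonzero and orthogonal, hence linearly independent. Each of them appears exactly once in $U_Q(u)$. This gives the first inequality in \ref{it:H}. The second holds because every $x\in D$ lies in exactly $N^j$ cubes.

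For \ref{it:psi}, note that $U_Q(\psi_0)=\prod_d(a+\xi_d)$ and $U_Q(\psi_j)=\prod_d\xi_d$ for every $Q$.
\end{proof}

Given $L\in\NN$, let $\Tt$ be the rooted tree in which the leaves have height $1$, the root has height $j$, and every vertex that is not a leaf has $L$ children. We write $d(v)$ for the height of $v$ and $v\vee w$ for the lowest common ancestor of $v$ and $w$. Every vertex counts as one of its own ancestors. The next lemma is a way of writing down percolation on $\Tt$ (cf.\ \cite{Lyons1990}).

\begin{lemma}\label{lem:tree}
Let $k_1,\dots,k_j$ be positive integers, each dividing the next. For every multiple $m$ of a suitable positive integer there are finite sets $(E_v)_{v\in\Tt}$ such that $\abs{E_v}=mk_{d(v)}$, $E_v\subset E_w$ whenever $w$ is an ancestor of $v$, and
\[
\abs{E_v\cap E_w}\,\abs{E_{v\vee w}}=\abs{E_v}\,\abs{E_w},\qquad v,w\in\Tt.
\]
\end{lemma}

\begin{proof}
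Let $m$ be a multiple of $\prod_vk_{d(v)+1}/k_{d(v)}$, where $v$ runs over the vertices other than the root. A set with $mk_j$ points and the uniform probability then carries independent events $F_v$ of probability $k_{d(v)}/k_{d(v)+1}$, one for each such $v$. Let $E_v$ be the intersection of the events $F_w$ over the ancestors $w$ of $v$ other than the root. It has probability $k_{d(v)}/k_j$, and the last formula follows from independence.
\end{proof}

\section{The counterexamples}\label{sect:main}\noindent
Our spaces will be sums of finite-dimensional spaces, which we now define. Fix $j$, $p$ and $\zeta$ as in \eqref{eq:seed}, and fix $0<\delta\le1/2$. With $H$ as in Lemma~\ref{lem:grid}, choose integers $N$, $K$ and $L$, in this order, so that
\begin{equation}\label{eq:param}
N\ge j2^{j-1}H^2\delta^{-2},\qquad K\ge\max\{2N,\abs{a}^{-j}\},\qquad L\ge4^jH^2K^{8N}.
\end{equation}
Put $\eta=HN^{-j}$.

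For each $x\in D$ we apply Lemma~\ref{lem:tree} with $k_d=K^{4Nd-2x_d}$, using the same $m$ for all $x$. Note that $k_{d+1}/k_d$ is a power of $K$ lying between $1$ and $K^{8N}$. We obtain sets $E_v^x$, all contained in the set $I_x$ attached to the root. Let $I$ be the disjoint union of the sets $I_x$, $x\in D$. Define
\[
\sigma_d(x)=\frac{K^{2x_d-4Nd}}{m},\qquad g_v^x=\sigma_{d(v)}(x)\,\Ind_{E_v^x}\in\FF^I.
\]
Thus $\abs{E_v^x}=1/\sigma_{d(v)}(x)$, and
\begin{equation}\label{eq:gram}
\norm{g_v^x}_1=1,\qquad\langle g_v^x,g_w^x\rangle=\sigma_{d(v\vee w)}(x).
\end{equation}
The point of this choice is that $\sigma_d(x)$ depends on $x$ only through $x_d$.

For $u\in\FF^D$ and $v\in\Tt$ put
\[
u\otimes v=\sum_{x\in D}u(x)\,g_v^x.
\]
Letting $\ell$ run over the leaves of $\Tt$, we define for $f\in\FF^I$
\begin{equation}\label{eq:norm}
\norm{f}=\inf\Big\{\sum_\ell\norm{u_\ell}_*+\eta\norm{h}_1\colon f=\sum_\ell u_\ell\otimes\ell+h\Big\}.
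\end{equation}

\begin{proposition}\label{prop:finite}
Formula \eqref{eq:norm} defines a norm on $\FF^I$, and the unit vector system $(e_i)_{i\in I}$ has the following properties.
\begin{enumerate}
\item\label{it:F1} It is $(\chi_p+3\delta)$-quasi-greedy and $(1+3\delta)$-suppression quasi-greedy.
\item\label{it:F2} $\eta\abs{A}/2\le\norm{\sum_{i\in A}\theta_ie_i}\le\eta\abs{A}$ whenever $\abs{\theta_i}=1$ for all $i\in A$.
\item\label{it:F3} For a suitable ordering of $I$, the partial sum projections have norm at most $1+\delta$.
\item\label{it:F4} If it is $\gamma$-quasi-greedy for a norm $\Nnorm{\cdot}$ with $\Nnorm{\cdot}\le\norm{\cdot}\le\Delta\Nnorm{\cdot}$, then $b^j\le j\Delta\gamma^j$.
\end{enumerate}
\end{proposition}

The proof depends on a decomposition of Calder\'on--Zygmund type, which we state separately. It says that thresholding a vector $\sum_\ell u_\ell\otimes\ell$ amounts to restricting each $u_\ell$ to a box, up to errors that the $\ell_1$-term can pay for.

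\begin{lemma}\label{lem:split}
Let $z=\sum_\ell u_\ell\otimes\ell$, let $\tau>0$, and put
\[
\rho=j(2N)^{j-1}\sum_\ell\norm{u_\ell}_\infty.
\]
There are boxes $O_\ell$ and a set $Z\subset I$ such that $z'=\sum_\ell(\Ind_{O_\ell}u_\ell)\otimes\ell$ satisfies
\[
\tau\abs{Z}\le\rho,\qquad\norm{z'}_2^2\le\tau\rho,\qquad\norm{S_{I\setminus Z}(z-z')}_1\le\rho.
\]
\end{lemma}

\begin{proof}
For $v\in\Tt$, let $\lambda(v)$ be the sum of $\norm{u_\ell}_\infty$ over the leaves $\ell$ that descend from $v$. Let $\lambda$ be the value at the root, so that $\sum_{v\in\Tt}\lambda(v)=j\lambda$. Given $x\in D$, we call $v$
\begin{align*}
&\text{\emph{light} for $x$}&&\text{if }\lambda(v)\sigma_{d(v)}(x)\le\tau/K,\\
&\text{\emph{heavy} for $x$}&&\text{if }\lambda(v)\sigma_{d(v)}(x)>K\tau,
\end{align*}
and \emph{critical} for $x$ otherwise. The product $\lambda(v)\sigma_{d(v)}(x)$ depends on $x$ only through $x_{d(v)}$, and it is multiplied by $K^2$ when this coordinate increases by one. A leaf has one ancestor of each height. Therefore
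\[
O_\ell=\{x\in D\colon\text{every ancestor of $\ell$ is light for $x$}\}
\]
is a box. Moreover, each $v$ is critical for at most one value of $x_{d(v)}$, so the set
\[
C_\ell=\{x\in D\colon\text{some ancestor of $\ell$ is critical for $x$}\}
\]
has at most $j(2N)^{j-1}$ points.

Let $Z$ be the union of the sets $E_v^x$ over all pairs such that $v$ is heavy for $x$. For these pairs $\tau\abs{E_v^x}\le\lambda(v)/K$. Since $K\ge2N$,
\[
\tau\abs{Z}\le(2N)^j\frac{j\lambda}{K}\le\rho.
\]

Next, fix $x\in D$. Using \eqref{eq:gram} and grouping the leaves $\ell'$ according to $\ell\vee\ell'$, we get
\begin{align*}
\norm{S_{I_x}z'}_2^2
&\le\sum_{\ell\colon x\in O_\ell}\lambda(\ell)\sum_{\ell'}\lambda(\ell')\,\sigma_{d(\ell\vee\ell')}(x)\\
&\le\sum_{\ell\colon x\in O_\ell}\lambda(\ell)\sum_{v\text{ ancestor of }\ell}\lambda(v)\,\sigma_{d(v)}(x)\le\frac{j\lambda\tau}{K}.
\end{align*}
Summing over $x$ gives $\norm{z'}_2^2\le\tau\rho$.

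Finally, if $x\notin O_\ell\cup C_\ell$, then some ancestor of $\ell$ is heavy for $x$, and so $g_\ell^x$ is supported in $Z$. Hence
\[
\norm{S_{I\setminus Z}(z-z')}_1\le\sum_\ell\lambda(\ell)\abs{C_\ell}\le\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
It is clear that $\norm{\cdot}$ is a seminorm and that $\norm{\cdot}\le\eta\norm{\cdot}_1$. Take a representation $f=z+h$ with $z=\sum_\ell u_\ell\otimes\ell$. Put $M=\sum_\ell\norm{u_\ell}_*$, and let $\rho$ be as in Lemma~\ref{lem:split}. By Lemma~\ref{lem:grid}\ref{it:H} and \eqref{eq:param},
\begin{equation}\label{eq:rho}
\eta\rho\le\frac{j2^{j-1}H^2}{N}M\le\delta^2M.
\end{equation}

Let $A\neq\emptyset$ be a greedy set of $f$ with $\tau:=\min_{i\in A}\abs{f(i)}>0$. Apply Lemma~\ref{lem:split}, and set
\[
s=S_{I\setminus Z}(z-z'),\qquad r=f-S_Af-z'.
\]
Then $f=z'+s+h$ on $I\setminus Z$, and
\begin{equation}\label{eq:two}
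f-S_Af=z'+r,\qquad S_Af=(z-z')+(h-r).
\end{equation}
We estimate $r$ coordinatewise.
\begin{itemize}[leftmargin=*]
\item On $Z$ we have $\abs{r}\le\tau+\abs{z'}\le2\tau+\abs{z'}^2/\tau$.
\item On $I\setminus(Z\cup A)$ we have $r=s+h$.
\item On $A\setminus Z$ we have $r=-z'$ and $\tau\le\abs{z'}+\abs{s+h}$. If $\abs{z'}\le\delta\tau$, then $\abs{s+h}\ge\tau/2$, and so $\abs{z'}\le2\delta\abs{s+h}$. Otherwise, $\abs{z'}\le\abs{z'}^2/(\delta\tau)$.
\end{itemize}
Put $R=2\tau\Ind_Z+\abs{s}+\abs{z'}^2/(\delta\tau)$. In all three cases,
\[
\abs{r}\le\abs{h}+R,\qquad\abs{h-r}\le(1+2\delta)\abs{h}+R.
\]
By Lemma~\ref{lem:split}, $\norm{R}_1\le3\rho+\rho/\delta\le3\rho/\delta$, so that $\eta\norm{R}_1\le3\delta M$ by \eqref{eq:rho}. Now \eqref{eq:two} and Lemma~\ref{lem:grid}\ref{it:box} give
\begin{align*}
\norm{f-S_Af}&\le(1+3\delta)M+\eta\norm{h}_1,\\
\norm{S_Af}&\le(\chi_p+3\delta)M+(1+2\delta)\eta\norm{h}_1.
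\end{align*}
Taking the infimum over all representations of $f$ proves \ref{it:F1}.

At each point of $A\setminus Z$, either $\abs{z'}\ge\tau/2$ or $\abs{s+h}\ge\tau/2$. Hence
\[
\tau\abs{A}\le\tau\abs{Z}+\frac{4}{\tau}\norm{z'}_2^2+2\norm{s+h}_1\le7\rho+2\norm{h}_1.
\]
Since $7\delta^2\le2$, we deduce from \eqref{eq:rho} that $\eta\tau\abs{A}\le2\norm{f}$. This proves \ref{it:F2}. It also gives $\eta\norm{f}_\infty\le2\norm{f}$, so $\norm{\cdot}$ is a norm.

For \ref{it:F3}, order $I$ so that $I_x$ precedes $I_{x'}$ whenever $x_1<x_1'$. An initial segment $J$ is the disjoint union of $\bigcup_{x\in O}I_x$, where $O=\{x\colon x_1<k\}$ for some $k$, and a subset $J'$ of $\bigcup_{x_1=k}I_x$. Thus
\[
S_Jf=\sum_\ell(\Ind_Ou_\ell)\otimes\ell+S_{J'}z+S_Jh.
\]
Since $O$ is a box and $\norm{S_{J'}z}_1\le\rho$, we get $\norm{S_Jf}\le(1+\delta^2)M+\eta\norm{h}_1$.

It remains to prove \ref{it:F4}. Define $T\colon\FF^I\to\FF^D$ by $Tf(x)=\sum_{i\in I_x}f(i)$. We have $T(u\otimes v)=u$ and $\norm{Th}_1\le\norm{h}_1$. By Lemma~\ref{lem:grid}\ref{it:H}, $\norm{Tf}_\circ\le\norm{f}$ for every $f$. In particular, if $o$ is the root,
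\begin{equation}\label{eq:lower}
\norm{\psi_j\otimes o}\ge\norm{\psi_j}_\circ=b^j.
\end{equation}
We will reach $\psi_j\otimes o$ from the vectors $\psi_0\otimes\ell$ by alternating two operations.

The first is thresholding. Let $v$ have height $d$. The coefficients of $\psi_{d-1}\otimes v$ on the sets $I_x$ with $x_d\le N$ have modulus at most $K^{2N-4Nd}/m$. Its nonzero coefficients on the other sets $I_x$ have modulus at least $\abs{a}^jK^{2N+2-4Nd}/m$, which is larger by \eqref{eq:param}. So $\psi_d\otimes v$ is the projection of $\psi_{d-1}\otimes v$ onto a greedy set, and
\begin{equation}\label{eq:cut}
\Nnorm{\psi_d\otimes v}\le\gamma\Nnorm{\psi_{d-1}\otimes v}.
\end{equation}

The second is averaging. Let $v$ have height $d\ge2$, and let $w$ run over its children. The vector $g_v^x-L^{-1}\sum_wg_w^x$ is supported in $E_v^x$. By \eqref{eq:gram}, the square of its $\ell_2$-norm is $(\sigma_{d-1}(x)-\sigma_d(x))/L$. By the Cauchy--Schwarz inequality, its $\ell_1$-norm is at most
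\[
\Big(\frac{\sigma_{d-1}(x)}{L\sigma_d(x)}\Big)^{1/2}\le K^{4N}L^{-1/2}.
\]
As $\eta\norm{\psi_{d-1}}_1\le\eta(2N)^j=2^jH$, the choice of $L$ gives
\begin{equation}\label{eq:avg}
\Big\lVert\psi_{d-1}\otimes v-\frac1L\sum_w\psi_{d-1}\otimes w\Big\rVert\le1.
\end{equation}

Let $\alpha_d$ be the maximum of $\Nnorm{\psi_d\otimes v}$ over the vertices of height $d$. Since $\norm{\psi_0\otimes\ell}\le\norm{\psi_0}_*=1$, inequality \eqref{eq:cut} gives $\alpha_1\le\gamma$. For $d\ge2$, inequalities \eqref{eq:cut} and \eqref{eq:avg} give $\alpha_d\le\gamma(\alpha_{d-1}+1)$. Since $\gamma\ge1$, it follows that $\alpha_j\le j\gamma^j$. By \eqref{eq:lower}, $b^j\le\Delta\alpha_j\le j\Delta\gamma^j$.
\end{proof}

We can now answer Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
Let $1<c\le2$ and $\varepsilon>0$. There is a Banach space $\XX$ with a Schauder basis $\XB=(e_n)_{n=1}^\infty$ such that
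\begin{enumerate}
\item\label{it:M1} $\XB$ is $c$-quasi-greedy and $(1+\varepsilon)$-suppression quasi-greedy, and its basis constant is at most $1+\varepsilon$;
\item\label{it:M2} $\abs{A}/2\le\norm{\sum_{n\in A}\theta_ne_n}\le\abs{A}$ for every finite set $A$ and all unimodular scalars $\theta_n$, and $\XB$ is almost greedy;
\item\label{it:M3} the quasi-greedy constant of $\XB$ is at least $c$ for every equivalent norm on $\XX$.
\end{enumerate}
In particular, $\kappa(\XB)=c$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:chi} there are exponents $p_j$ with $1<\chi_{p_j}<c$ and $\chi_{p_j}\to c$. Choose $\zeta_j$ as in \eqref{eq:seed} so that the corresponding numbers $b_j$ tend to $c$. Put
\[
\delta_j=\min\Big\{\frac12,\frac\varepsilon3,\frac{c-\chi_{p_j}}{3}\Big\}.
\]
Let $\XX_j$ be the space built from $(j,p_j,\zeta_j,\delta_j)$, with the norm \eqref{eq:norm} divided by the corresponding $\eta$. Order its unit vectors as in Proposition~\ref{prop:finite}\ref{it:F3}. Let $\XX=(\bigoplus_j\XX_j)_{\ell_1}$, and let $\XB$ list the unit vectors of $\XX_1,\XX_2,\dots$ in turn.

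A greedy set of $f\in\XX$ meets the index set of each $\XX_j$ in a greedy set of the $j$th component of $f$. So \ref{it:M1} and the inequalities in \ref{it:M2} follow from Proposition~\ref{prop:finite}. Being quasi-greedy and democratic, $\XB$ is almost greedy \cite[Theorem 3.3]{DKKT2003}.

Suppose that $\XB$ is $\gamma$-quasi-greedy for an equivalent norm $\Nnorm{\cdot}$. After scaling, $\Nnorm{\cdot}\le\norm{\cdot}\le\Delta\Nnorm{\cdot}$ for some $\Delta$. Proposition~\ref{prop:finite}\ref{it:F4}, applied to the restriction to $\XX_j$, gives $\gamma\ge b_j(j\Delta)^{-1/j}$. Letting $j\to\infty$ we obtain $\gamma\ge c$.
\end{proof}

The outer $\ell_1$-sum was used only to obtain \ref{it:M2}. Taking $(\bigoplus_j\XX_j)_{\ell_2}$ instead gives the following.

\begin{corollary}\label{cor:reflexive}
For every $1<c\le2$ there is a reflexive Banach space with a $c$-quasi-greedy Schauder basis $\XB$ such that $\kappa(\XB)=c$.
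\end{corollary}

\section{The role of the geometry of the space}\label{sect:geom}\noindent
In this section we show that the spaces above had to contain the spaces $\ell_1^n$ uniformly, and that their bases could not be bidemocratic.

Given a basis $\XB=(e_n)_{n=1}^\infty$, a finite set $A$ and $m\in\NN$, put
\[
\varphi(A)=\sup\Big\{\Big\lVert\sum_{n\in A}\theta_ne_n\Big\rVert\colon\abs{\theta_n}\le1\Big\},\qquad\varphi_m=\sup_{\abs{A}\le m}\varphi(A).
\]
The set function $\varphi$ is monotone and subadditive. Recall that $\XB$ is \emph{bidemocratic} if $\sup_m\varphi_m\varphi_m^*/m<\infty$, where $\varphi_m^*$ is defined in the same way from $(e_n^*)_{n=1}^\infty$.

\begin{theorem}\label{thm:positive}
Let $\XB$ be a quasi-greedy basis of a Banach space $\XX$. Suppose that $\XX$ has nontrivial type or that $\XB$ is bidemocratic. Then for every $\varepsilon>0$ there is an equivalent norm for which $\XB$ is $(1+\varepsilon)$-quasi-greedy.
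\end{theorem}

By Theorem~\ref{thm:AA}, we cannot take $\varepsilon=0$ unless $\XB$ is unconditional.

The proof shows that, seen through a fixed functional, all greedy sets are close to the members of a single chain. The comparison of greedy sets of vectors with those of functionals goes back to \cite[Section 5]{DKKT2003}, and it is combined with the norm of \cite{AABB2024} in \cite{AABB2026}.

Let $\XX_0$ be the linear span of $\XB$. For $y$ in the dual ball $B_{\XX^*}$, $f\in\XX_0$ and finite sets $A$, $B$ we put
\[
y_n=y(e_n),\qquad\mu_y(A)=\sum_{n\in A}\abs{y_n},\qquad d_{y,f}(A,B)=\sum_{n\in A\triangle B}\abs{y_nf(n)}.
\]
Note that $\mu_y(A)\le\varphi(A)$.

\begin{lemma}\label{lem:chain}
Let $\XB$ be a quasi-greedy basis and $C\ge1$. Let $W$ be a seminorm on $\XX_0$ such that $W(S_Af)\le W(f)\le C\norm{f}$ for all $f$ and $A$. Suppose that for each $y\in B_{\XX^*}$ there is a family $\Ct_y$ of finite sets, totally ordered by inclusion and covering $\{n\colon y_n\neq0\}$, such that for all $f\in\XX_0$:
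\begin{enumerate}
\item\label{it:C1} for every greedy set $A$ of $f$ there is $B\in\Ct_y$ with $d_{y,f}(A,B)\le CW(f)$;
\item\label{it:C2} for every $B\in\Ct_y$ there is a greedy set $A$ of $f$ with $d_{y,f}(A,B)\le CW(f)$.
\end{enumerate}
Then $\kappa(\XB)=1$.
\end{lemma}

\begin{proof}
Let $\XB$ be $\gamma$-quasi-greedy, and define on $\XX_0$
\[
V(f)=\sup\{\abs{y(S_Bf)}\colon y\in B_{\XX^*},\ B\in\Ct_y\}.
\]
The covering property and \ref{it:C2} give $\norm{f}\le V(f)\le(\gamma+C^2)\norm{f}$. Hence, given $\varepsilon>0$,
\[
\Nnorm{f}=W(f)+\frac{\varepsilon}{C}V(f)
\]
extends to an equivalent norm on $\XX$.

Let $A$ be a greedy set of $f\in\XX_0$. Given $y\in B_{\XX^*}$ and $B\in\Ct_y$, choose $B'\in\Ct_y$ for $A$ as in \ref{it:C1}. Then $B\cap B'\in\Ct_y$, and
\[
\abs{y(S_BS_Af)}\le\abs{y(S_{B\cap B'}f)}+d_{y,f}(A,B')\le V(f)+CW(f).
\]
Thus $V(S_Af)\le V(f)+CW(f)$, and so
\[
\Nnorm{S_Af}\le\Nnorm{f}+\varepsilon W(f)\le(1+\varepsilon)\Nnorm{f}.
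\]

Now let $A$ be a greedy set of $f\in\XX$ on which $f$ does not vanish. Pick $f_k\in\XX_0$ tending to $f$, and $t>0$. Since the biorthogonal functionals are bounded, $A$ is a greedy set of $(1+t)S_Af+f_k-S_Af_k$ for large $k$. Letting $k\to\infty$ and then $t\to0$ extends the inequality to $f$.
\end{proof}

We also need a standard estimate (cf.\ \cite[Lemmas 2.1 and 2.2]{DKKT2003}).

\begin{lemma}\label{lem:weak}
If $\XB$ is $\gamma$-quasi-greedy, then for every $f\in\XX_0$
\[
\norm{f}_w:=\sup_{t>0}t\,\varphi(\{n\colon\abs{f(n)}\ge t\})\le8\gamma^2\norm{f}.
\]
\end{lemma}

\begin{proof}
Put $A_t=\{n\colon\abs{f(n)}\ge t\}$. We have
\[
g:=t\sum_{n\in A_t}\frac{f(n)}{\abs{f(n)}}e_n=\int_0^1\big(S_{A_t}f-S_{A_{t/s}}f\big)\,ds,
\]
so $\norm{g}\le2\gamma\norm{f}$. Every subset of $A_t$ is a greedy set of $g$. By convexity, multiplying the coefficients of $g$ by numbers in $[0,1]$ gives a vector of norm at most $\gamma\norm{g}$. Splitting general multipliers into four such parts gives $t\varphi(A_t)\le4\gamma\norm{g}$.
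\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
In both cases we check the hypotheses of Lemma~\ref{lem:chain}.

Suppose first that $\XB$ is bidemocratic. Then
\[
W(f)=\sup_{A\neq\emptyset}\frac{\varphi_{\abs{A}}}{\abs{A}}\sum_{n\in A}\abs{f(n)}
\]
is dominated by the norm of $\XX$. If $\inf_m\varphi_m/m>0$, then $\XB$ is equivalent to the unit vector system of $\ell_1$ and we are done. Otherwise, the inequality $\mu_y(A)\le\varphi_{\abs{A}}$ shows that $y_n\to0$ for every $y\in B_{\XX^*}$. Let $\Ct_y=\{B_m\colon m\ge0\}$ be an increasing chain of greedy sets of the sequence $(y_n)_{n=1}^\infty$, with $\abs{B_m}=m$.

Let $A$ be a greedy set of $f$ with $\abs{A}=m\ge1$. Outside $A$ we have $\abs{f(n)}\le m^{-1}\sum_{k\in A}\abs{f(k)}$, and outside $B_m$ we have $\abs{y_n}\le\varphi_m/m$. Since $\mu_y(B_m)\le\varphi_m$, it follows that $d_{y,f}(A,B_m)\le2W(f)$. As $f$ has greedy sets of every cardinality, both conditions of Lemma~\ref{lem:chain} hold.

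Suppose now that $\XX$ has type $q\in(1,2]$. Let $E_1,\dots,E_r$ be disjoint finite sets with union $E$. By Lemma~\ref{lem:weak},
\[
\varphi(E)\le8\gamma^2\Big\lVert\sum_i\pm\sum_{n\in E_i}e_n\Big\rVert
\]
for every choice of signs. Averaging over the signs, we find a constant $R$ such that
\begin{equation}\label{eq:upper}
\varphi(E)^q\le R^{q-1}\sum_i\varphi(E_i)^q.
\end{equation}

We build the chains by an exhaustion argument of the kind used in Nikishin's factorization theorem (see \cite{Pisier1986}). Fix $y\in B_{\XX^*}$. For $k\in\ZZ$, call a finite set $E$ \emph{$k$-large} if
\[
\mu_y(E)>2^{k(1-q)}\varphi(E)^q.
\]
Such a set is nonempty and satisfies $\varphi(E)<2^k$, so there is none when $2^k\le\inf_n\norm{e_n}$. If $E_1,\dots,E_r$ are disjoint $k$-large sets with union $E$, then
\[
\sum_i\varphi(E_i)^q\le2^{k(q-1)}\mu_y(E)\le2^{k(q-1)}\varphi(E).
\]
With \eqref{eq:upper}, this gives $\varphi(E)\le R2^k$. Hence $\sum_i\varphi(E_i)^q\le R2^{kq}$, which bounds $r$ in terms of $k$.

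Put $B_k=\emptyset$ if $2^k\le\inf_n\norm{e_n}$. For larger $k$, obtain $B_k$ by adding to $B_{k-1}$ the members of a maximal disjoint family of $k$-large sets contained in $\NN\setminus B_{k-1}$. The sets $B_k=B_k(y)$ are finite, and
\begin{align}
\mu_y(B_k)&\le\varphi(B_k)\le R2^{k+1},\label{eq:B1}\\
\mu_y(E)&\le2^{k(1-q)}\varphi(E)^q\quad\text{if }E\cap B_k=\emptyset.\label{eq:B2}
\end{align}
Applied to singletons, \eqref{eq:B2} shows that $\Ct_y=\{B_k\colon k\in\ZZ\}$ covers $\{n\colon y_n\neq0\}$.

Let $f\in\XX_0\setminus\{0\}$ and $\tau>0$. Let $A$ be a set such that $\abs{f(n)}\ge\tau$ on $A$ and $\abs{f(n)}\le\tau$ outside $A$. We claim that
\begin{equation}\label{eq:close}
d_{y,f}(A,B_k)\le C_1\norm{f}_w\quad\text{if}\quad2^{k-1}\le\frac{\norm{f}_w}{\tau}\le2^k,
\end{equation}
where $C_1=4R+q/(q-1)$. Indeed, by \eqref{eq:B1} the sum over $B_k\setminus A$ is at most $\tau R2^{k+1}\le4R\norm{f}_w$. By \eqref{eq:B2}, the sum over $A\setminus B_k$ is
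\begin{align*}
\int_0^\infty\mu_y(\{n\in A\setminus B_k\colon\abs{f(n)}\ge t\})\,dt
&\le2^{k(1-q)}\int_0^\infty\Big(\frac{\norm{f}_w}{\max\{t,\tau\}}\Big)^qdt\\
&\le\frac{q}{q-1}\norm{f}_w.
\end{align*}

A greedy set on which $f$ does not vanish is either empty, and so belongs to $\Ct_y$, or determines suitable values of $\tau$ and $k$. Conversely, given $k$, we may take $\tau=2^{-k}\norm{f}_w$ and $A=\{n\colon\abs{f(n)}\ge\tau\}$. So \eqref{eq:close} gives both conditions of Lemma~\ref{lem:chain} with $\norm{f}_w$ in place of $W(f)$. In view of Lemma~\ref{lem:weak}, it only remains to show that $\norm{\cdot}_w$ is equivalent to the seminorm
\[
W(f)=\sup_{y\in B_{\XX^*}}\sup_{k\in\ZZ}\sum_{n\in B_{k+1}(y)\setminus B_k(y)}\abs{y_nf(n)}.
\]

With $\tau=2^{-k}\norm{f}_w$ and $A$ as above, \eqref{eq:close} applies to both $k$ and $k+1$. Since $B_{k+1}\setminus B_k\subset(A\triangle B_k)\cup(A\triangle B_{k+1})$, we get $W(f)\le2C_1\norm{f}_w$.

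For the reverse estimate, fix $\nu\in\NN$ with $(16R2^{-\nu})^{q-1}\le1/4$. Suppose that $A=\{n\colon\abs{f(n)}\ge t\}$ is nonempty. By the Hahn--Banach theorem there is $y\in B_{\XX^*}$ with $\mu_y(A)=\varphi(A)$. Choose $k$ with $8R2^k\le\varphi(A)<16R2^k$. By \eqref{eq:B1} and \eqref{eq:B2}, both $\mu_y(B_k)$ and $\mu_y(A\setminus B_{k+\nu})$ are at most $\varphi(A)/4$. Therefore
\[
\nu W(f)\ge t\,\mu_y\big(A\cap(B_{k+\nu}\setminus B_k)\big)\ge\frac{t\varphi(A)}{2},
\]
and so $\norm{f}_w\le2\nu W(f)$.
\end{proof}

\section{Open questions}\label{sect:open}\noindent
Theorem~\ref{thm:positive} answers Question~\ref{q:main} affirmatively in Hilbert spaces and in $L_p$ for $1<p<\infty$. By Corollary~\ref{cor:reflexive}, reflexivity alone is not enough. Our counterexamples live in spaces designed for the purpose, and we have not been able to place one in a classical space with a quasi-greedy basis.

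\begin{question}\label{q:l1}
Does $\ell_1$ or $L_1[0,1]$ have a quasi-greedy basis $\XB$ with $\kappa(\XB)>1$?
\end{question}

A positive answer would also settle the next question in the negative.

\begin{question}
Does Theorem~\ref{thm:positive} remain true if nontrivial type is weakened to finite cotype?
\end{question}

\end{document}
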